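\documentclass[aps,pra,reprint,floatfix]{revtex4-2}
\usepackage{hyperref}
\usepackage{bm,amsmath}

\begin{document}

\title{Dipole modes of a trapped bosonic mixture:\\ Two-sided bounds beyond the sum-rule approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive upper and lower bounds on the two lowest dipole frequencies of a miscible heteronuclear Bose mixture in a harmonic trap. They hold within the full Gross-Pitaevskii theory and need only static input. They follow from an exact form of the Ehrenfest equations, in which all the deformations of the clouds enter through a single frequency-dependent coupling. In the Thomas-Fermi regime the bounds are elementary functions of the parameters. For a balanced $^{41}$K-$^{87}$Rb mixture at $a_{12}=\pm30a_0$ they fix both frequencies within $1.2\%$, whereas the usual sum rule errs by up to about $10\%$. We also show that the relative error of that sum rule is unbounded within the miscible range.
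\end{abstract}

\maketitle

\section{Introduction}

Sum rules turn the equilibrium properties of a many-body system into information on its collective excitations. Long used in nuclear physics \cite{bohigas,lipparini}, they were applied early to trapped Bose-Einstein condensates \cite{stringari} and then to Bose-Fermi mixtures \cite{miyakawa,banerjee}. Their main weakness is that they give only upper bounds, with no indication of the size of the error. This error can be significant even for dipole oscillations \cite{maruyama}.

The dipole modes of a two-species condensate are a natural test case, and have been measured in several experiments \cite{bienaime,wilson,cavicchioli}. They have been computed numerically from the Bogoliubov equations \cite{pu}. Analytic results are known when the two Thomas-Fermi (TF) radii coincide \cite{graham}, and for a minority component whose back action is neglected \cite{sartori13}. Fort and Modugno \cite{fort} worked out the cubic sum rule for a general mixture and showed that it is equivalent to an Ehrenfest model of two rigid clouds. Their Gross-Pitaevskii (GP) simulations revealed sizable deviations from it, which they attributed to changes in the shape of the clouds. A better upper bound can be obtained from the static susceptibility. This has been done for the spin-dipole mode \cite{sartori15,bienaime} and, in matrix form, for two different superfluids \cite{ferrier,laurent}. To our knowledge, none of these estimates has been supplemented by a lower bound, so that their accuracy has had to be checked against the dynamics case by case.

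Here we provide such bounds. We first show that the Ehrenfest model becomes exact when its coupling constant is replaced by one function of the frequency, and that the amplitude ratio of each mode is fixed by its frequency. We prove that the lowest mode is in phase for any attraction and out of phase for any repulsion, as observed numerically in Ref.~\cite{fort}. We then bound the coupling function by integrals over the ground-state densities. This encloses both frequencies, at any atom number. Below an explicit threshold, further static calculations shrink the enclosure geometrically. The lower bounds apply to every miscible mixture in a spherical trap, and to anisotropic traps under a condition on the ground state that always holds for attractive mixtures.

As an application we consider the $^{41}$K-$^{87}$Rb mixture of Refs.~\cite{cavicchioli,fort} in the TF regime, where the bounds take a closed form. For strong repulsion we find that the cubic sum rule can miss the lowest frequency by a factor of about two and predict the wrong relative phase. For a large imbalance we show that it overestimates the minority frequency by the factor $(1-g_{12}^2/g_{11}g_{22})^{-1/2}$.

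In Sec.~\ref{sec:general} we recast the sum rule in variational form (Sec.~\ref{sec:sum}), obtain the exact Ehrenfest equations (Sec.~\ref{sec:exact}), determine the character of the lowest mode (Sec.~\ref{sec:low}), and derive the lower bounds (Sec.~\ref{sec:bounds}). Section~\ref{sec:mixture} treats the TF regime, and Sec.~\ref{sec:concl} contains our conclusions.

\section{General formalism}
\label{sec:general}

We consider two condensates of $N_i$ atoms of mass $m_i$ ($i=1,2$), held in concentric harmonic traps with common principal axes. The trap frequencies along $x$ are $\omega_1\le\omega_2$, and we set $k_i=m_i\omega_i^2$ and $M_i=m_iN_i$. The contact couplings form a matrix $G=(g_{ij})$ with $g_{ii}>0$ and
\begin{equation}
\gamma\equiv g_{12}/\sqrt{g_{11}g_{22}},\qquad 0<|\gamma|<1 .
\end{equation}
The GP energy is then strictly convex in the densities, and the ground state is unique \cite{bao}. Its densities $n_i$ are smooth and positive, have Gaussian tails, and share the symmetries of the traps. We define
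\begin{equation}
d_i\equiv-\partial_xn_i\equiv x\,q_i,\qquad I\equiv\int d_1d_2 ,
\end{equation}
where integrals are over $d^3r$ unless otherwise indicated.

Small fluctuations $\rho_i$ of the densities and $\varphi_i/\hbar$ of the phases obey the linearized GP equations
\begin{equation}
\partial_t\rho_i=\mathcal T_i\varphi_i,\qquad
\partial_t\varphi_i=-\mathcal Q_i\rho_i-\sum_jg_{ij}\rho_j ,
\label{eq:lin}
\end{equation}
with $\mathcal T_i\varphi=-\nabla\cdot(n_i\nabla\varphi)/m_i$ and $\mathcal Q_i\rho=(\hbar^2/4n_i)\mathcal T_i(\rho/n_i)$. We work in the dipole sector, made of the fluctuations with the same symmetry as $x$. For a generic trap these are odd in $x$ and even in the other coordinates. For a spherical trap they have the form $x\,s(r)$.

\subsection{Sum-rule approach}
\label{sec:sum}

Let us introduce the quadratic forms
\begin{align}
T_i[\varphi]&=\frac1{m_i}\int n_i|\nabla\varphi|^2,\quad
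Q_i[\rho]=\frac{\hbar^2}{4}T_i[\rho/n_i],\\
U[\rho]&=\sum_iQ_i[\rho_i]+\sum_{ij}g_{ij}\int\rho_i\rho_j,\\
W_i[\rho]&=\int\rho\,\mathcal T_i^{-1}\rho=\sup_\varphi\Big\{2\int\rho\varphi-T_i[\varphi]\Big\},
\label{eq:W}
\end{align}
with $T=T_1+T_2$ and $W=W_1+W_2$. We write $U(\cdot,\cdot)$ and $W(\cdot,\cdot)$ for the associated bilinear forms. By Eq.~(\ref{eq:lin}), the squared mode frequencies are the min-max values of $U/W$. They are positive and discrete, because $G>0$ and the mean-field Hamiltonians, measured from the chemical potentials, are confining and strictly positive on odd functions. We denote the two lowest frequencies of the sector by $\omega_-\le\omega_+$.

Differentiating the stationary GP equations with respect to $x$, and applying $\mathcal T_i$ to $x$, gives two identities:
\begin{equation}
\mathcal Q_id_i+\sum_jg_{ij}d_j=k_ix,\qquad \mathcal T_ix=d_i/m_i .
\label{eq:id}
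\end{equation}
Since $\int xd_i=N_i$, any fluctuation splits into a rigid shift and a deformation,
\begin{equation}
\rho_i=X_id_i+\zeta_i,\qquad \int x\,\zeta_i=0 ,
\label{eq:split}
\end{equation}
where $X_i=\int x\rho_i/N_i$ is the center-of-mass displacement. We call a fluctuation \emph{clamped} if it leaves both centers of mass fixed, as $\zeta$ does. Define
\begin{equation}
B[\rho]=g_{12}\int(d_1\rho_2-d_2\rho_1).
\end{equation}
Equation~(\ref{eq:id}) implies $U((d_1,0),\rho)=k_1N_1X_1+B[\rho]$ and $U((0,d_2),\rho)=k_2N_2X_2-B[\rho]$, as well as $W_i(d_i,\rho_i)=M_iX_i$. With $\Delta=X_1-X_2$ we therefore have
\begin{align}
U[\rho]&=E_{g_{12}I}(X)+2\Delta B[\zeta]+U[\zeta],\label{eq:Usplit}\\
W[\rho]&=\|X\|^2+W[\zeta],\label{eq:Wsplit}
\end{align}
where $\|X\|^2=\sum_iM_iX_i^2$ and
\begin{equation}
E_K(X)=\sum_iM_i\omega_i^2X_i^2-K\Delta^2 .
\end{equation}

The stationary values of $E_K(X)/\|X\|^2$ are
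\begin{equation}
\Omega_\pm^2(K)=\frac{A_1+A_2}{2}\pm\sqrt{\frac{(A_1-A_2)^2}{4}+\frac{K^2}{M_1M_2}},
\label{eq:Omega}
\end{equation}
with $A_i=\omega_i^2-K/M_i$. Their derivatives with respect to $K$ equal $-\Delta^2/\|X\|^2$, evaluated on the corresponding eigenvector. They thus lie in $[-1/M_r,0]$, where $1/M_r=1/M_1+1/M_2$. If $\omega_1\ne\omega_2$ no eigenvector has $\Delta=0$, and both $\Omega_\pm^2$ decrease strictly.

The sum-rule and Ehrenfest frequencies of Ref.~\cite{fort} are $\Omega_\pm(g_{12}I)$. They are the two Rayleigh-Ritz values in the subspace $\zeta=0$, which justifies the stationarity prescription used there.

\subsection{Exact Ehrenfest equations}
\label{sec:exact}

According to Eq.~(\ref{eq:Usplit}), the deformations couple only to the relative coordinate $\Delta$. They can thus be eliminated by the Feshbach (Schur complement) method \cite{feshbach} at the cost of one scalar function. Let $\zeta^{(n)}$ be the eigenfunctions of $U/W$ restricted to clamped fluctuations, normalized to $W=1$. Let $\nu_1^2\le\nu_2^2\le\dots$ be their eigenvalues, and set $B_n=B[\zeta^{(n)}]$.

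For a mode with $\omega^2=z$, varying $U-zW$ with respect to $X_1$ and $X_2$ gives
\begin{equation}
M_1(\omega_1^2-z)X_1=g_{12}I\Delta-B[\zeta]=-M_2(\omega_2^2-z)X_2 .
\end{equation}
The outer equality, which expresses the balance of total momentum, holds for every mode:
\begin{equation}
M_1(\omega^2-\omega_1^2)X_1+M_2(\omega^2-\omega_2^2)X_2=0 .
\label{eq:amp}
\end{equation}
Hence any enclosure of a frequency is also an enclosure of the amplitude ratio $X_2/X_1$.

For $z\ne\nu_n^2$, varying with respect to $\zeta$ gives $\zeta=-\Delta\sum_nB_n\zeta^{(n)}/(\nu_n^2-z)$. We thus recover the Ehrenfest equations of Ref.~\cite{fort}, with $g_{12}I$ replaced by
\begin{equation}
K(z)=g_{12}I+\sum_n\frac{B_n^2}{\nu_n^2-z}.
\label{eq:K}
\end{equation}
The sum rule amounts to dropping the series. For $z<\nu_1^2$ the form $U-zW$ is positive on clamped fluctuations, so that
\begin{equation}
K(z)=g_{12}I+\max_\zeta\{2B[\zeta]-U[\zeta]+zW[\zeta]\},
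\label{eq:Kvar}
\end{equation}
and the minimum of $U[\rho]-zW[\rho]$ at fixed $X$ is $E_{K(z)}(X)-z\|X\|^2$. Completing the square in $\zeta$ shows that this $2\times2$ form has as many negative and null directions as $U-zW$. Consequently, for $z<\nu_1^2$,
\begin{equation}
\operatorname{sgn}(\omega_\pm^2-z)=\operatorname{sgn}\big[\Omega_\pm^2(K(z))-z\big],
\label{eq:count}
\end{equation}
and no other mode lies below $\nu_1$.

Let us now consider the static value $K_0=K(0)$. The maximum in Eq.~(\ref{eq:Kvar}) is then attained at $\chi_0=\sum_nB_n\zeta^{(n)}/\nu_n^2$. On the trial states $\rho_i=X_id_i-\Delta\chi_{0i}$ we have $U=E_{K_0}(X)$ and $W\ge\|X\|^2$, so the min-max principle gives $\omega_\pm\le\Omega_\pm(K_0)$.

Moreover, $K_0>g_{12}I$. Indeed, $B$ could vanish on all clamped fluctuations only if $d_1$ and $d_2$ were proportional to $x$ in all of space, which is impossible for normalizable densities. For $\omega_1\neq\omega_2$ we conclude that
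\begin{equation}
\omega_\pm\le\Omega_\pm(K_0)<\Omega_\pm(g_{12}I).
\label{eq:upper}
\end{equation}
The cubic sum rule is therefore strictly too high for both modes.

The values $\Omega_\pm(K_0)$ are the susceptibility estimates of Refs.~\cite{ferrier,laurent}, here expressed through a single number. To obtain it, one displaces trap 1 slightly and finds the new equilibrium positions $X_i$. The force balance on species 2 then gives $K_0=k_2N_2X_2/(X_2-X_1)$.

\subsection{Character of the low-lying mode}
\label{sec:low}

We next use an argument of Perron-Frobenius type, similar to the one employed for domain walls in Ref.~\cite{alama}. From Eq.~(\ref{eq:W}),
\begin{equation}
\omega_-^2=\min_{\rho,\varphi}\frac{U[\rho]\,T[\varphi]}{\big(\sum_i\int\rho_i\varphi_i\big)^2}.
\end{equation}
Take any lowest mode, scaled so that $U[\rho]=T[\varphi]$, and let $\epsilon=-\operatorname{sgn}g_{12}$. In the half space $x>0$, replace $(\rho_1,\varphi_1,\rho_2,\varphi_2)$ by $(|\rho_1|,|\varphi_1|,\epsilon|\rho_2|,\epsilon|\varphi_2|)$, and extend these functions oddly. The gradient terms are unchanged, the term $g_{12}\int\rho_1\rho_2$ does not increase, and the denominator does not decrease. The new functions are thus also a minimizer, with the same $U$. For $x>0$ and $j\ne i$ they satisfy
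\begin{align}
\mathcal T_i|\varphi_i|&=\omega_-|\rho_i|,\\
(\mathcal Q_i+g_{ii})|\rho_i|&=\omega_-|\varphi_i|+|g_{12}||\rho_j| .
\end{align}
The right-hand sides are nonnegative. By the strong maximum principle, each of the four functions is either strictly positive or identically zero. If one of them vanished, these equations would force all of them to vanish.

The original $\rho_i$ therefore have no zeros for $x>0$, and $\rho_1\rho_2$ has the sign $\epsilon$ because $U$ is unchanged. In particular, $X_1$ and $X_2$ are nonzero and $\operatorname{sgn}(X_1X_2)=\epsilon$. The mode is nondegenerate, since two independent modes could be combined to give $X_1=0$.

The trial state $X_1=X_2$, $\zeta=0$ shows that $\omega_-^2\le\omega_{\rm cm}^2\equiv\sum_iM_i\omega_i^2/\sum_iM_i$. Together with Eqs.~(\ref{eq:amp}) and (\ref{eq:upper}), this gives, for $\omega_1<\omega_2$ and any atom numbers,
\begin{equation}
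\begin{aligned}
g_{12}<0&:\quad X_1X_2>0,\quad \omega_1<\omega_-<\omega_{\rm cm},\\
g_{12}>0&:\quad X_1X_2<0,\quad \omega_-<\omega_1 .
\end{aligned}
\label{eq:character}
\end{equation}

The same argument shows that attractive mixtures have monotonic profiles. By Eq.~(\ref{eq:id}), $(d_1,d_2)$ is the unique minimizer of $U[\rho]-2\sum_ik_i\int x\rho_i$. For $g_{12}<0$, taking moduli in $x>0$ does not raise this functional, so $d_i\ge0$ there. The maximum principle, with Hopf's lemma at $x=0$, then gives $q_i>0$ everywhere.

\subsection{Lower bounds}
\label{sec:bounds}

By Eq.~(\ref{eq:count}), a lower bound on the frequencies follows from an upper bound on $K(z)$. In the spirit of the method of intermediate problems \cite{weinstein}, we treat the centers of mass exactly and replace the energy of the deformations by a smaller, local one.

Suppose that $p_i(\bm r)>0$ and $u_i(\bm r)$ are weights such that, for all clamped $\zeta_i$,
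\begin{equation}
W_i[\zeta_i]\le m_i\int\frac{\zeta_i^2}{p_i},\qquad Q_i[\zeta_i]\ge\int u_i\zeta_i^2 .
\label{eq:weights}
\end{equation}
Explicit choices are given below. Then $U[\zeta]-zW[\zeta]\ge\int\zeta^T\mathcal G\zeta$, where
\begin{equation}
\mathcal G(\bm r,z)=G+\operatorname{diag}(u_i-zm_i/p_i).
\end{equation}
Let $z_c$ be such that $\mathcal G$ is positive definite everywhere for $0\le z<z_c$. It follows that $\nu_1^2\ge z_c$.

For clamped $\zeta$ we can write $B[\zeta]=\int x(\beta-\lambda)^T\zeta$, with $\beta=g_{12}(-q_2,q_1)^T$ and any constant vector $\lambda$. Maximizing point by point in Eq.~(\ref{eq:Kvar}), we obtain
\begin{equation}
K(z)\le\bar K(z)\equiv g_{12}I+\int x^2(\beta-\lambda)^T\mathcal G^{-1}(\beta-\lambda).
\label{eq:Kbar}
\end{equation}
Since $\Omega_\pm^2$ are nonincreasing in $K$, Eqs.~(\ref{eq:count}) and (\ref{eq:upper}) now yield our main result:
\begin{equation}
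\boxed{\;z_\pm\le\omega_\pm^2\le\Omega_\pm^2(K_0),\;}
\label{eq:main}
\end{equation}
where
\begin{equation}
z_\pm=\sup\{0\le z<z_c:\ z\le\Omega_\pm^2(\bar K(z))\},
\label{eq:zpm}
\end{equation}
and $z_\pm=0$ if this set is empty. Any other upper bound on $K(z)$ may be used in place of $\bar K$.

\emph{Poincar\'e constants.} To construct the weights, let $P[f,w]\ge0$ denote any constant for which
\begin{equation}
\int x^2f|\nabla s|^2\ge P[f,w]\,\min_{s_0}\int x^2w\,(s-s_0)^2
\label{eq:P}
\end{equation}
holds whenever $xs$ belongs to the dipole sector. The value $P=0$ is always allowed. In a spherical trap one may take
\begin{equation}
P[f,w]=\inf_{r>0}\frac{r^4f(r)h'(r)}{\int_r^\infty t^4w(t)[h(t)-\bar h]\,dt},
\label{eq:chen}
\end{equation}
where $h'>0$ and $\bar h$ is the mean of $h$ in the measure $d\mu=r^4w\,dr$. This is the formula of Chen and Wang \cite{chen}. To check it, write the variance of $s$ as a double integral of $[s(r')-s(r)]^2$ over $r<r'$, and bound the integrand by $[h(r')-h(r)]\int_r^{r'}(s'^2/h')\,dt$. Exchanging the integrations gives
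\begin{equation}
\int(s-\bar s)^2d\mu\le\int_0^\infty dt\,\frac{s'(t)^2}{h'(t)}\int_t^\infty(h-\bar h)\,d\mu ,
\end{equation}
which implies Eq.~(\ref{eq:P}). The choice $h=r^2$ gives $P[n,q]=7$ for a TF parabola and $P[n,q]=2$ for a Gaussian, and both values are optimal.

\emph{Monotonic profiles.} Let $q_i>0$, in a trap of any anisotropy. Integration by parts and Eq.~(\ref{eq:id}) give
\begin{align}
m_iT_i[xs]={}&\int x^2\big(q_is^2+n_i|\nabla s|^2\big),\label{eq:Tid}\\
Q_i[d_i\xi]={}&\int x^2q_i\Big(k_i-\sum_jg_{ij}q_j\Big)\xi^2\nonumber\\
&+\frac{\hbar^2}{4m_i}\int x^2\frac{q_i^2}{n_i}|\nabla\xi|^2 .\label{eq:Qid}
\end{align}
We define the two ground-state numbers
\begin{equation}
\Lambda_i=P[n_i,q_i],\qquad \Lambda_i'=\frac{\hbar^2P[q_i^2/n_i,q_i]}{4m_ik_i}.
\end{equation}
Equation~(\ref{eq:Tid}) implies $m_iT_i[xs]\ge(1+\Lambda_i)\min_{s_0}\int x^2q_i(s-s_0)^2$. The constant $s_0$ drops out of $\int\zeta_ixs$ when $\zeta_i$ is clamped, so Eq.~(\ref{eq:W}) gives the first inequality in (\ref{eq:weights}). Writing $\zeta_i=d_i\xi_i$, the clamping condition reads $\int x^2q_i\xi_i=0$, and Eq.~(\ref{eq:Qid}) gives the second one. The resulting weights are
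\begin{equation}
p_i=(1+\Lambda_i)q_i,\quad
u_i=\frac{(1+\Lambda_i')k_i-\sum_jg_{ij}q_j}{q_i}.
\end{equation}
In terms of
\begin{align}
\alpha_i(z)&=(1+\Lambda_i')k_i-\frac{m_iz}{1+\Lambda_i},\\
\Theta(\bm r,z)&=1-g_{12}\Big(\frac{q_1}{\alpha_2}+\frac{q_2}{\alpha_1}\Big),
\end{align}
we find $\mathcal G_{ii}=(\alpha_i-g_{12}q_j)/q_i$ and $\det\mathcal G=\alpha_1\alpha_2\Theta/(q_1q_2)$. Thus $\mathcal G>0$ whenever $\alpha_1$, $\alpha_2$, and $\Theta$ are positive. For repulsive mixtures this condition is to be checked on the ground state. For attractive ones $q_i>0$ and $\Theta>0$ are automatic, and
\begin{equation}
z_c=\min_i\,(1+\Lambda_i)(1+\Lambda_i')\,\omega_i^2 .
\end{equation}
For ideal gases in a spherical trap $\Lambda_i=\Lambda_i'=2$, which gives the exact value $\nu_1^2=9\omega_1^2$.

With these weights the bound on $K$ reduces to a single integral. Using the symmetry $\zeta\to-\zeta$, Eq.~(\ref{eq:Kvar}) gives
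\begin{equation}
-K\ge\min_\xi\int x^2\Big[\sum_i\alpha_iq_i\xi_i^2-g_{12}q_1q_2(1+\xi_1-\xi_2)^2\Big],
\end{equation}
where the minimum is over $\xi_i$ with zero mean. For any real $t$, set $\xi_1=\eta_1+t/(\alpha_1N_1)$ and $\xi_2=\eta_2-t/(\alpha_2N_2)$, and define
\begin{equation}
S=\sum_i\frac1{\alpha_iN_i},\qquad J=g_{12}\int\frac{\partial_xn_1\,\partial_xn_2}{\Theta}.
\label{eq:J}
\end{equation}
Because the means vanish, $\sum_i\int x^2\alpha_iq_i\xi_i^2=\sum_i\int x^2\alpha_iq_i\eta_i^2-t^2S$. Minimizing freely over the $\eta_i$ at each point then gives $K\le J(1+tS)^2+t^2S$.

Here $1+JS>0$. This is obvious for $g_{12}>0$. For $g_{12}<0$ we have $|J|<\int x^2[\sum_i(\alpha_iq_i)^{-1}]^{-1}\le1/S$, by concavity of the harmonic mean. Optimizing over $t$, we can therefore use in Eq.~(\ref{eq:zpm})
\begin{equation}
\bar K(z)=\frac{J(z)}{1+J(z)S(z)} .
\label{eq:KJS}
\end{equation}
The lower bounds thus have the same form as the sum rule, with the overlap $g_{12}I$ replaced by a screened overlap of the same ground-state densities.

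\emph{Arbitrary profiles.} In a spherical trap, monotonicity can be dispensed with. The angular average of $|\nabla(xs)|^2$ is $(s+rs'/3)^2+2r^2s'^2/9$, so that $m_iT_i[xs]\ge\frac23\int x^2n_is'^2$. Repeating the above steps, with $\zeta_i=xn_is$ in $Q_i$, shows that
\begin{equation}
p_i=\tfrac23P[n_i,w_i]\,w_i,\qquad u_i=\frac{\hbar^2P[n_i,n_i]}{6m_in_i}
\end{equation}
satisfy Eq.~(\ref{eq:weights}) for any positive radial functions $w_i$. The simplest choice, $w_i=n_i$, allows $z_c=\min_i(\hbar P[n_i,n_i]/3m_i)^2$. This can be taken positive, since a positive weight with Gaussian tails has a spectral gap. The choice is crude at large atom numbers, but it covers the whole miscible range.

\emph{Convergent refinement.} Equation~(\ref{eq:K}) is a Stieltjes series, $K=g_{12}I+\sum_lc_lz^l$, with $c_l=\sum_nB_n^2/\nu_n^{2l+2}$. One has $c_0=K_0-g_{12}I$ and $c_1=W[\chi_0]$. In general $c_l=B[\chi_l]$, where $\chi_l$ solves the static clamped problem $U(\chi_l,\cdot)=W(\chi_{l-1},\cdot)$. Since $0\le c_{l+1}\le c_l/z_c$, we have for $0\le z<z_c$
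\begin{equation}
c_Lz^L\le K(z)-g_{12}I-\sum_{l<L}c_lz^l\le\frac{c_Lz^L}{1-z/z_c}.
\label{eq:series}
\end{equation}
Already for $L=0$ this gives a strictly positive lower bound on $\omega_-$, because $\Omega_-^2(K_0)>0$. The two sides differ by at most $c_0(z/z_c)^{L+1}/(1-z/z_c)$, and $|d\Omega_\pm^2/dK|\le1/M_r$. By Eq.~(\ref{eq:count}), each $\omega_\pm^2$ below $z_c$ is then enclosed in intervals that shrink geometrically with $L$.

Finally, if $\omega_+^2<z_c$ we can control the contribution of all the other modes. Normalize the modes to $W=1$. After a rigid initial shift at rest, $X(t)=\sum_nX^{(n)}\langle X^{(n)},X(0)\rangle\cos\omega^{(n)}t$, where the scalar product is that of $\|\cdot\|$. Completeness gives $\sum_n\|X^{(n)}\|^2=2$. For the two lowest modes, $1-\|X\|^2=W[\zeta]=\Delta^2K'(\omega^2)\le K'(\omega^2)/M_r$. The remaining modes therefore add to $X(t)$, at all times, a vector of norm at most
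\begin{equation}
\frac{K'(\omega_-^2)+K'(\omega_+^2)}{M_r}\,\|X(0)\|,
\end{equation}
where $K'(z)\le[\bar K(z)-g_{12}I]/(z_c-z)$. This bounds the error of the two-frequency description used in Ref.~\cite{fort}.

\section{A tunable bosonic mixture}
\label{sec:mixture}

We now turn to the TF (hydrodynamic) equations, in which the quantum pressure is dropped both from the ground state and from $U$. The fluctuation $\rho_i$ is then confined to cloud $i$, where Eq.~(\ref{eq:id}) holds with $\mathcal Q_i=0$. The decomposition (\ref{eq:split})--(\ref{eq:Wsplit}) and the bounds (\ref{eq:main}) and (\ref{eq:series}) carry over, with $u_i=0$.

We take a spherical trap, with an inner species $a$ and an outer species $b$, both present at the center. Let $\kappa=g_{12}/g_{bb}$, and let $\tilde\omega^2=\omega_a^2-\kappa k_b/m_a>0$ be the squared impurity frequency of Ref.~\cite{sartori13}. The profiles are \cite{ho}
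\begin{equation}
n_a=\frac{q_a}{2}(R_a^2-r^2)_+,\quad
\mathcal N\equiv n_b+\kappa n_a=\frac{k_b}{2g_{bb}}(R_b^2-r^2)_+ ,
\end{equation}
with $R_a\le R_b$. In the core $r<R_a$ both $q$'s are constant:
\begin{equation}
q_a=\frac{m_a\tilde\omega^2}{g_{aa}(1-\gamma^2)},\qquad q_b=\frac{k_b-g_{12}q_a}{g_{bb}} .
\label{eq:q}
\end{equation}
The integrals of $x^2$ over the two clouds are $v_a=N_a/q_a$ and $v_b=(g_{bb}N_b+g_{12}N_a)/k_b$. Hence $(R_a/R_b)^5=v_a/v_b$ and $I=N_aq_b$.

For clamped $\zeta$, and up to an irrelevant sign, $B[\zeta]=g_{12}q_a\int_{\rm core}x(\zeta_b+\kappa\zeta_a)$. In addition,
\begin{equation}
U[\zeta]=g_{bb}\int(\zeta_b+\kappa\zeta_a)^2+g_{aa}(1-\gamma^2)\int\zeta_a^2 .
\end{equation}
The static maximizer in Eq.~(\ref{eq:Kvar}) is therefore
\begin{equation}
\chi_{0a}=0,\qquad\chi_{0b}=\kappa q_a\,x\,(\mathbf 1_{\rm core}-v_a/v_b).
\label{eq:chi}
\end{equation}
This gives $c_0=\kappa g_{12}q_aN_a(1-v_a/v_b)$, and so
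\begin{equation}
K_0=\frac{g_{12}\,m_b\omega_b^2\,N_aN_b}{g_{bb}N_b+g_{12}N_a}.
\label{eq:K0}
\end{equation}

For the lower bounds we need the weights $p_i$. Equation~(\ref{eq:Tid}) with $\Lambda=7$ gives $p_a=8q_a$, in agreement with the spectrum of Ref.~\cite{stringari}. For the outer species, $n_a/\mathcal N$ decreases with $r$, so that $n_b\ge\sigma\mathcal N$ with
\begin{equation}
\sigma=\min\Big\{1,\ 1-\frac{g_{12}q_a}{k_b}\frac{R_a^2}{R_b^2}\Big\}>0 .
\end{equation}
Comparing $T_b$ with the same form for the parabola $\mathcal N$ gives $p_b=8\sigma k_b/g_{bb}$, even if $n_b$ is not monotonic. Thus $\mathcal G_{ii}=g_{ii}(1-z/z_i)$, where
\begin{equation}
z_a=\frac{8\tilde\omega^2}{1-\gamma^2},\qquad z_b=8\sigma\omega_b^2 .
\end{equation}
In the outer shell only $\mathcal G_{bb}$ enters. The threshold $z_c$ is the smaller root of
\begin{equation}
(1-z/z_a)(1-z/z_b)=\gamma^2 .
\label{eq:zc}
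\end{equation}

In Eq.~(\ref{eq:Kbar}) we take $\lambda_b$ equal to $v_a/v_b$ times the core value of $\beta_b$. We choose $\lambda_a$ so that, in the core, $\beta-\lambda$ is parallel to column $b$ of $\mathcal G$. The integrand is then $x^2(\beta_b-\lambda_b)^2/\mathcal G_{bb}$ in both regions, and
\begin{equation}
K_0\le K(z)\le\bar K(z)=K_0+(K_0-g_{12}I)\frac{z}{z_b-z}
\label{eq:TF}
\end{equation}
for $0\le z<z_c$. The remaining uncertainty in $K$ is at most the fraction $z/(z_b-z)$ of the error made by the cubic sum rule. For $R_a=R_b$ it vanishes, and one recovers the exact frequencies of Ref.~\cite{graham}.

\subsection{Balanced case}

We use the parameters of Ref.~\cite{fort}, with $^{87}$Rb as species 1 and $^{41}$K as species 2. They are $m_1/m_2=87/41$, $a_{11}=100.4a_0$, $a_{22}=62a_0$, and $\omega_2/\omega_1=1.36$, so that $\gamma\simeq a_{12}/(73.6a_0)$. Table~\ref{tab} lists the values of the above formulas for $N_1=N_2$. Rubidium is the inner species in all four cases. These values refer to the TF limit, and do not include the finite-size effects present in the simulations of Ref.~\cite{fort}.

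\begin{table*}
\caption{Balanced Rb-K mixture in the TF limit. The sum-rule frequencies $\Omega_\pm(g_{12}I)$ are compared with the intervals that contain the exact ones, from Eqs.~(\ref{eq:main}), (\ref{eq:K0}), (\ref{eq:zc}), and (\ref{eq:TF}). Frequencies are in units of $\omega_1$ and couplings in units of $M_1\omega_1^2$. The intervals are rounded outward.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$a_{12}/a_0$ & $g_{12}I$ & $K_0$ & $\Omega_-(g_{12}I)$ & $\omega_-$ & $\Omega_+(g_{12}I)$ & $\omega_+$\\ \hline
$-60$ & $-3.824$ & $-2.154$ & 1.122 & $[1.117,\,1.118]$ & 3.678 & $[1.96,\,2.89]$\\
$-30$ & $-0.571$ & $-0.482$ & 1.095 & $[1.089,\,1.091]$ & 1.853 & $[1.758,\,1.779]$\\
$+30$ & $0.173$ & $0.229$ & 0.861 & $[0.782,\,0.789]$ & 1.252 & $[1.226,\,1.231]$\\
$+60$ & $-0.130$ & $0.362$ & 1.046 & $[0.442,\,0.536]$ & 1.470 & $[0.91,\,1.20]$
\end{tabular}
\end{ruledtabular}
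\end{table*}

At $a_{12}=\pm30a_0$ both frequencies are determined within $1.2\%$. The sum rule exceeds the out-of-phase frequency by at least $4\%$ on the attractive side and $9\%$ on the repulsive side. In the latter case Eq.~(\ref{eq:amp}) places $X_2/X_1$ for the low-lying mode between $-0.67$ and $-0.65$, whereas the Ehrenfest model gives about $-0.50$.

At $a_{12}=+60a_0$ the sum rule fails qualitatively. The potassium density has a dip at the center ($q_b<0$), so that $I<0$ and the rigid clouds behave as if they attracted each other. The sum rule then predicts an in-phase lowest mode above $\omega_1$. The exact mode is out of phase, and its frequency is smaller by a factor of at least $1.9$.

At $a_{12}=\pm60a_0$ the intervals for $\omega_+$ are wide, because their lower end is set by $z_c$. They still exclude the sum-rule values. In this regime, however, our bounds do not establish that the second mode of the sector is one of the two strongest lines in the center-of-mass signal.

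\subsection{Effect of the population imbalance}

Let us finally take $N_a/N_b\to0$ at fixed couplings, with both clouds in the TF regime. Then $(R_a/R_b)^2=O[(N_a/N_b)^{2/5}]$ and $\sigma\to1$.

The deformation (\ref{eq:chi}) is $\chi_{0b}=-\partial_xj$, with $j=\kappa(n_a-\theta\mathcal N)$ and $\theta=N_a/\int\mathcal N$. Integrating by parts in Eq.~(\ref{eq:W}) and using the Cauchy-Schwarz inequality, we obtain
\begin{equation}
c_1\le m_b\int\frac{j^2}{n_b}\le\frac{m_b\kappa^2}{\sigma}\int\frac{n_a^2}{\mathcal N}
\le\frac{m_b\kappa^2N_a}{\sigma}\frac{n_a(0)}{\mathcal N(0)} .
\end{equation}
The last ratio is proportional to $(R_a/R_b)^2$. Equation~(\ref{eq:series}) with $L=1$ and Eq.~(\ref{eq:K0}) then give
\begin{equation}
K(z)/N_a=\kappa k_b+O[(N_a/N_b)^{2/5}]
\end{equation}
for any fixed $z$ below the limiting value of $z_c$. By Eq.~(\ref{eq:count}), the two frequencies tend to $\tilde\omega$ and $\omega_b$, each provided that its square lies below that value. This derives the impurity formula of Ref.~\cite{sartori13} with the back action included.

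The sum rule has a different limit, because $g_{12}I/N_a=g_{12}q_b$ retains the imprint of the minority cloud on the majority one. From Eqs.~(\ref{eq:Omega}) and (\ref{eq:q}), its squared minority frequency tends to
\begin{equation}
\omega_a^2-\frac{g_{12}q_b}{m_a}=\frac{\tilde\omega^2}{1-\gamma^2}.
\label{eq:factor}
\end{equation}
The rigid model leaves this imprint behind when the minority cloud moves, while in the true motion the imprint follows it. The resulting error does not decrease with the imbalance as long as the minority component remains in the TF regime. It is also unbounded: Eq.~(\ref{eq:factor}) diverges for $\gamma\to-1$, whereas Eq.~(\ref{eq:main}) keeps the limit of $\omega_+$ at or below $\max(\tilde\omega,\omega_b)$.

For the Rb-K mixture at $a_{12}=\pm30a_0$, the condition $\tilde\omega^2<z_c$ holds whichever species is the minority, and $(1-\gamma^2)^{-1/2}=1.095$. This matches the deviations of about $10\%$ reported in Ref.~\cite{fort}. It also offers an explanation of why the sum rule was found there to approach $\tilde\omega$ much later than the GP frequency does. The sum rule can do so only once the minority cloud is too dilute to deform its host.

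\section{Conclusions}
\label{sec:concl}

We have shown that the center-of-mass dynamics of a trapped bosonic mixture is governed exactly by the Ehrenfest equations with a frequency-dependent coupling $K(\omega^2)$. The cubic sum rule and the susceptibility estimate are the high- and low-frequency limits of this function. Bounding it in terms of the ground state gives two-sided enclosures of both dipole frequencies and of the amplitude ratios, without solving the dynamics. We have also proved that the relative phase of the lowest mode is fixed by the sign of $g_{12}$.

In the TF regime the enclosures are available in closed form. They are accurate to about one percent for the balanced Rb-K mixture at moderate coupling, and they identify regimes in which the cubic sum rule fails by large factors. The method is limited to linear oscillations at the mean-field level, and its lower bounds cannot exceed the threshold $\sqrt{z_c}$. Going beyond this threshold, as required for the high-lying mode at strong coupling, would mean treating the lowest deformations on the same footing as the centers of mass.

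\end{document}
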